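\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Minimum Width of a Convex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duffus, Howard and Leader, and independently Goldwasser, conjectured that an initial segment of the binary order has the least width among downsets of its size in $Q_n$. We prove this, for all convex sets and for unions of any number of antichains. This sharpens the Daykin-Frankl inequality to a bound that does not depend on $n$ and is attained at every size.
\end{abstract}

\section{Introduction}

Write $Q_n$ for the subsets of $\{1,\dots,n\}$, ordered by inclusion. We use the following terms:
\begin{itemize}
    \item $P\subseteq Q_n$ is convex if $A\subseteq B\subseteq C$ and $A,C\in P$ imply $B\in P$,
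    \item $w_j(P)$ is the largest size of a union of $j$ antichains in $P$, and $w(P)=w_1(P)$ is the width of $P$,
    \item the binary downset $C(d)$ consists of the $d$ sets $A$ with $\sum_{i\in A}2^{i-1}<d$.
\end{itemize}
The Daykin-Frankl conjecture \cite{DFr} states that $w(P)\ge w(Q_n)|P|2^{-n}$ for convex $P\subseteq Q_n$. It was recently confirmed in a note of Williams \cite{Wil}, in the form
\begin{equation}\label{old}
w(P\times Q_k)\ge w(Q_{n+k})|P|2^{-n}.
\end{equation}
For fixed $|P|$, this bound tends to zero as $n$ grows.

Duffus, Howard and Leader \cite[Conjecture 8]{DHL} proposed an exact answer for downsets, which they also attribute to Goldwasser: every downset of size $d$ has width at least $w(C(d))$. They, and Goldwasser, showed \cite[Proposition 9]{DHL} that if $d=2^{k_1}+\dots+2^{k_r}$ with $k_1>\dots>k_r$, then
$$w(C(d))=\sum_{i=1}^r\binom{k_i}{s_i},\qquad s_1=\lceil k_1/2\rceil,\quad s_i=\min(\lceil k_i/2\rceil,s_{i-1}-1).$$
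We show that this is the minimum width of a convex set of size $d$.

\section{Outline of the Proof}

Read the binary digits of an integer $x\ge0$ from the least significant one, pairing each $1$ with the latest unpaired $0$ if there is one. The number $u(x)$ of unpaired $1$s satisfies
$$u(0)=0,\qquad u(2x)=\max(u(x)-1,0),\qquad u(2x+1)=u(x)+1.$$

\begin{theorem}\label{main}
If $P\subseteq Q_n$ is convex and $|P|=d$, then for every $j\ge1$,
$$w_j(P)\ge w_j(C(d))=|\{0\le x<d: u(x)<j\}|.$$
\end{theorem}

Binary downsets satisfy the Daykin-Frankl inequality \cite[Theorem 7]{DHL}. Hence, for nonempty $P$, Theorem \ref{main} applied to $P\times Q_k$ gives \eqref{old} with $n$ replaced by any integer $m\ge\log_2|P|$.

As in \cite{Wil}, the induction trades part of $P$ for a factor $Q_1$. To get an exact bound, we must halve the size at each step, which the two sections of $P$ need not do. We therefore replace convex sets by modules, and record the factors $Q_1$ in a weight.

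A \emph{module} is a finite-dimensional graded complex vector space $M=\bigoplus_{\ell\in\mathbb Z}M_\ell$ with finitely many operators of degree $1$ that square to zero and pairwise anticommute. Submodules are graded invariant subspaces. We add zero operators when needed, for instance to form direct sums. The shift $qM$ has $(qM)_\ell=M_{\ell-1}$. A graded map that commutes with the operators up to a sign depending on the degree can be rescaled to a homomorphism, so we ignore such signs.

A \emph{weight} is a nonzero, finitely supported $\omega:\mathbb Z\to\mathbb Z_{\ge0}$ such that, for some integer $c$, $\omega(\ell)$ is a non-increasing function of $|\ell-c/2|$. Put $t(\ell)=\omega(\ell+1)-\omega(\ell)$ and
$$\omega(M)=\sum_\ell\omega(\ell)\dim M_\ell,\qquad \theta_s(M)=\sum_\ell t(\ell-s)\dim M_\ell.$$
Let $\beta_s(M)$ be the maximum of $\theta_s$ over the submodules of $M$. Our substitute for the width is
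$$W(M)=\sum_{s\in\mathbb Z}\beta_s(M).$$
It is invariant under shifts and additive over direct sums.

The function $\omega'(\ell)=\omega(\ell)+\omega(\ell+1)$ is again a weight, and a prime marks any quantity defined with $\omega'$ in place of $\omega$. Thus $t'(\ell)=t(\ell)+t(\ell+1)$ and $\theta'_s=\theta_s+\theta_{s-1}$. With $a=\lfloor(c-1)/2\rfloor$, we have
\begin{equation}\label{signs}
\begin{aligned}
t(\ell)&\ge0\ \text{ for }\ell\le a, &\qquad t(\ell)&\le0\ \text{ for }\ell>a,\\
t'(\ell)&\ge0\ \text{ for }\ell<a, & t'(\ell)&\le0\ \text{ for }\ell\ge a.
\end{aligned}
\end{equation}
List the values of $\omega$, with multiplicity, as $\omega_0\ge\omega_1\ge\cdots$, and let $F(d)=\sum_{0\le x<d}\omega_{u(x)}$.

\begin{theorem}\label{mod}
For every weight and every module $M$, we have $W(M)\ge F(\dim M)$.
\end{theorem}

The halving is supplied by the next lemma.

\begin{lemma}\label{key}
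Let $\omega$ be a weight and $M$ a module.
\begin{itemize}
    \item If $\dim M=2p$, some module $X$ of dimension $p$ has $W'(X)\le W(M)$.
    \item If $\dim M=2p+1$, there are modules $X^-,X^+$ of dimensions $p,p+1$ and a value $\gamma$ of $\omega$ such that
    $$W'(X^-)\le W(M)-\gamma,\qquad W'(X^+)\le W(M)+\gamma.$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mod} via Lemma \ref{key}]
By symmetry, the list $(\omega_m)$ has the form $v_0,v_1,v_1,v_2,v_2,\dots$ or $v_0,v_0,v_1,v_1,\dots$. Write $m^-=\max(m-1,0)$. In both cases $\omega'_m=\omega_{m^-}+\omega_{m+1}$, and no value of $\omega$ lies strictly between these two summands. The recursion for $u$ now gives $F'(p)=F(2p)$.

Use induction on $d=\dim M$, for all weights at once. The case $d=0$ is trivial, and $W(M)=\omega_0$ when $d=1$. If $d=2p\ge2$, then $W(M)\ge F'(p)=F(d)$. If $d=2p+1\ge3$, put $m=u(p)$. Then
\begin{align*}
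W(M)&\ge\max\big(F'(p)+\gamma,\ F'(p+1)-\gamma\big),\\
F(d)&=F'(p)+\omega_{m^-}=F'(p+1)-\omega_{m+1}.
\end{align*}
Since $\gamma\ge\omega_{m^-}$ or $\gamma\le\omega_{m+1}$, we get $W(M)\ge F(d)$.
\end{proof}

To return to antichains, and again in Section 3, we need to split modules. Call a module
\begin{itemize}
    \item \emph{$s$-low} if $\theta_r\ge0$ on all its quotients, for all $r\ge s$,
    \item \emph{$s$-high} if $\theta_r\le0$ on all its submodules, for all $r\le s$,
    \item \emph{centred} if it is $0$-high and $1$-low.
\end{itemize}
Being $s$-low passes to quotients and extensions, and being $s$-high passes to submodules and extensions. The shift $q$ raises $s$ by one. Telescoping gives
\begin{equation}\label{tele}
\sum_{r\ge s}t(\ell-r)=\omega(\ell-s+1).
\end{equation}
So for $M\ne0$, the numbers $\theta_r(M)$ have sum zero and are not all zero. In particular, $M$ is $s$-high for all small $s$ and for no large $s$. Also,
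\begin{equation}\label{window}
W(M)\ge\omega(M)+\beta_0(M),\text{ with equality if $M$ is $(-1)$-high and $1$-low.}
\end{equation}

\begin{lemma}\label{split}
Given $s$, let $b$ be an integer with $t(\ell-s)\ge0$ for $\ell<b$ and $t(\ell-s)\le0$ for $\ell\ge b$. Choose a submodule $N\subseteq M$ maximizing $\theta_s(N)$ and, subject to this, maximizing $\sum_{\ell<b}\dim N_\ell-\sum_{\ell\ge b}\dim N_\ell$. Then $N$ is $s$-low and $M/N$ is $s$-high.
\end{lemma}

\begin{proof}
For a module $Y$, let $\mathfrak mY$ be the sum of the images of the operators and $\operatorname{soc}Y$ their common kernel. Then $N/\mathfrak mN$ lies in degrees below $b$, since otherwise a submodule of codimension one would be a better choice than $N$. Likewise, $\operatorname{soc}(M/N)$ lies in degrees at least $b$.

By maximality, $\theta_s\ge0$ on the quotients of $N$. Suppose the same holds for $\theta_r$, where $r\ge s$, and let $Y$ be a quotient of $N$. As $\mathfrak mY$ is a quotient of a direct sum of copies of $qN$, we have $\theta_{r+1}(\mathfrak mY)\ge0$. Also $\theta_{r+1}(Y/\mathfrak mY)\ge0$, because of its degrees. Thus $\theta_{r+1}(Y)\ge0$, and $N$ is $s$-low by induction.

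Dually, $\theta_s\le0$ on the submodules $Y$ of $M/N$. Since $q(Y/\operatorname{soc}Y)$ embeds in a direct sum of copies of $M/N$, this passes from $\theta_r$ to $\theta_{r-1}$ for each $r\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} via Theorem \ref{mod}]
In the Greene-Kleitman chain decomposition \cite{GK}, one moves down a chain by deleting unpaired $1$s, so the set encoded by $x$ has $u(x)$ predecessors. The downset $C(d)$ is partitioned into initial parts of these chains, and a union of $j$ antichains meets each at most $j$ times. Hence $w_j(C(d))\le|\{x<d:u(x)<j\}|$. This number is $F(d)$ when $\omega$ is the indicator function of $\{1,\dots,j\}$. It remains to show $w_j(P)\ge F(d)$ for every convex $P$ of size $d$.

As $P$ is a difference of nested upsets, it indexes a basis of a quotient $M$ of two monomial ideals in the exterior algebra on $e_1,\dots,e_n$. Here $A$ has degree $|A|$, and $e_i$ sends $A$ to $\pm(A\cup\{i\})$ if $i\notin A$ and $A\cup\{i\}\in P$, and to zero otherwise.

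Start with $N^s=0$ for small $s$, and define $N^{s+1}/N^s$ by applying Lemma \ref{split} to $M/N^s$ at $s+1$. Then $N^s$ is $s$-low and $M/N^s$ is $s$-high. It follows that $\beta_s(M)=\theta_s(N^s)$, and that $N^s=M$ for large $s$.

Let $U^s\subseteq P$ consist of the leading sets, in the binary order, of the nonzero homogeneous vectors of $N^s$. It has $\dim N^s_\ell$ sets of size $\ell$. If $A$ leads $v$, $i\notin A$ and $A\cup\{i\}\in P$, then $A\cup\{i\}$ leads $e_iv$. By convexity, the $U^s$ are nested upsets of $P$. Therefore
$$h(A)=|A|+1-\min\{s:A\in U^s\}$$
is strictly increasing on $P$, and its fibres are antichains. By \eqref{tele},
\[w_j(P)\ge\sum_{A\in P}\omega(h(A))=\sum_s\theta_s(N^s)=W(M)\ge F(d).\qedhere\]
\end{proof}

\section{Proof of Key Lemma}

We first replace $M$ by a module with a distinguished operator $y$ on whose homology all the operators vanish. The half-sized module is then made from the image of $y$ and half of this homology, followed by a repair.

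\subsection{Differential modules}

A \emph{differential module} is a finite-dimensional graded space $G$ with an operator $y$ of degree $1$ and a commutative unital algebra $R$ of operators of degree $0$, such that $y^2=0$ and $\delta f:=yf-fy$ commutes with $R$ for all $f\in R$. These conditions imply
$$y\,\delta f=-\delta f\,y,\qquad \delta f\,\delta g=-\delta g\,\delta f,\qquad \delta(fg)=f\,\delta g+g\,\delta f.$$
So $G$ is a module with operators $y$ and $\delta f$, for $f$ in a basis of $R$. A direct sum of differential modules is one too, using the product of the algebras.

We use two published results. Fix the dimensions of the $M_\ell$, the number of operators, and a rational linear function $\vartheta$ of graded dimensions that vanishes on the fixed ones. A module with $\vartheta=0$ is \emph{semistable} if $\vartheta\le0$ on its submodules, and \emph{stable} if it is nonzero and $\vartheta<0$ on its proper nonzero submodules. The endomorphisms of a stable module are scalars, by the argument of Schur's lemma.
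\begin{itemize}
    \item King's theorem \cite[Section 4]{Kin}: the geometric invariant theory quotient of the set of semistable module structures by $\prod_\ell GL(M_\ell)$ is projective. Its points correspond to the isomorphism classes of those structures that are direct sums of stable modules.
    \item Borel's theorem \cite[Theorem 10.4]{Bor}: a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point.
\end{itemize}

\begin{lemma}\label{reduce}
For every module $M$, there is a differential module $G$ of the same dimension that is centred for $\omega'$ and has $W(G)\le W(M)$.
\end{lemma}

\begin{proof}
Use induction on $\dim M$, the case $M=0$ being trivial. Call a proper nonzero submodule $N$ a \emph{cut} if, for some $s$, $N$ is $s$-low and $M/N$ is $(s-1)$-high for $\omega$. Then $\beta_r(M)\ge\beta_r(N)+\beta_r(M/N)$ for all $r$, because $\beta_r(N)=\theta_r(N)$ for $r\ge s$ and $\beta_r(M/N)=0$ for $r<s$. So if there is a cut, we apply induction to $N$ and $M/N$ and take the direct sum. Assume there is none.

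\emph{Step 1: a nonzero module without cuts has a shift centred for $\omega$, and a shift centred for $\omega'$.} If a module has a quotient with $\theta_r<0$, Lemma \ref{split} gives an $r$-high quotient with $\theta_r<0$, on which $\theta'_r=\theta_r+\theta_{r-1}<0$. So $s$-low for $\omega'$ implies $s$-low for $\omega$. Similarly, a submodule with $\theta_r>0$ contains an $r$-low one with $\theta'_{r+1}>0$, so $s$-high for $\omega'$ implies $(s-1)$-high for $\omega$. For either weight, then, the submodule in Lemma \ref{split} is zero or everything. Hence for each $s$ the module is $s$-high or $s$-low. Shift so that the largest $s$ for which it is $s$-high is $0$.

\emph{Step 2: semistability.} Shift $M$ to be centred for $\omega$. Let $D=\omega_0\dim M$ and $\varepsilon=1/(D+2)$, and define
$$\theta^-=\sum_{s\le0}\varepsilon^{-s}\theta_s,\qquad\theta^+=\sum_{s\ge1}\varepsilon^s\theta_s,\qquad\vartheta=\theta^+(M)\,\theta^--\theta^-(M)\,\theta^+.$$
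Then $\theta^-(M)<0<\theta^+(M)$ and $\vartheta(M)=0$. For modules $Y$ with $\dim Y\le\dim M$, we claim:
\begin{quote}
($\star$) If $\vartheta\le0$ on all submodules of $Y$, then $Y$ is $0$-high. If $\vartheta\ge0$ on all quotients of $Y$, then $Y$ is $1$-low.
\end{quote}
Indeed, if $Y$ is not $0$-high, Lemma \ref{split} gives an $s\le0$ and an $s$-low submodule with $\theta_s\ge1$. On this submodule, $\theta^+\ge0$ and $\theta^-\ge\varepsilon^{-s}(1-D\varepsilon/(1-\varepsilon))>0$, so $\vartheta>0$. The second assertion is dual.

By ($\star$), a submodule of $M$ maximizing $\vartheta$ is $1$-low with a $0$-high quotient. It is not a cut, so it is $0$ or $M$. Thus $M$ is semistable.

\emph{Step 3: a fixed point.} Let $e_1,\dots,e_n$ be the operators, with $n\ge1$. The additive group $\mathbb C^{n-1}$ acts on module structures by replacing $e_1$ with $e_1+\sum_{i\ge2}\lambda_ie_i$. This preserves submodules and commutes with changes of basis, so the group acts on King's quotient. By Borel's theorem, there is a direct sum $G$ of stable modules, with the graded dimensions of $M$, whose isomorphism class is fixed.

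By ($\star$), $G$ is centred for $\omega$, so $W(G)=\omega(G)=\omega(M)=W(M)$. If $G$ has a cut, we finish by induction as before. Otherwise $G$ is stable, since a proper stable summand would be a cut by ($\star$).

Consider the pairs $(\lambda,\varphi)$ with $\varphi\in\prod_\ell GL(G_\ell)$ such that
$$\varphi e_1\varphi^{-1}=e_1+\sum_{i\ge2}\lambda_ie_i,\qquad \varphi e_i\varphi^{-1}=e_i\quad(i\ge2).$$
They form an algebraic group that maps onto $\mathbb C^{n-1}$. The map of Lie algebras is also onto, so there are operators $E_2,\dots,E_n$ of degree $0$ with $[E_i,e_1]=e_i$ and $[E_i,e_k]=0$ for $k\ge2$. By the Jacobi identity, $[E_i,E_k]$ commutes with $e_1,\dots,e_n$. It is therefore a scalar, and it has trace zero, so it vanishes.

Take $y=e_1$, and let $R$ be the unital algebra generated by the $E_i$. Since $\delta E_i=-e_i$, this makes $G$ a differential module. The added operators can only remove submodules. So they do not increase $W$, and the shift given by Step 1 remains centred for $\omega'$.
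\end{proof}

\subsection{Half-sized modules}

In this subsection, low and high refer to $\omega'$. Call a module \emph{narrow} if it is $(-1)$-high and $1$-low. By \eqref{signs}, a module lying in degrees below $a$ is $1$-low, and one lying in degrees at least $a-1$ is $(-1)$-high.

Let $G$ be a differential module, $B=yG$ and $Z=\ker y$. A \emph{choice} $(K,L)$ consists of subspaces
$$B_\ell\subseteq K_\ell\subseteq Z_\ell\quad(\ell\le a),\qquad B_\ell\subseteq L_\ell\subseteq Z_\ell\quad(\ell\ge a).$$
Define $X=X(K,L)$ by
$$X_\ell=K_{\ell+1}\quad(\ell<a),\qquad X_\ell=G_\ell/L_\ell\quad(\ell\ge a).$$
For $f\in R$, let $\partial_f:X_\ell\to X_{\ell+1}$ be induced by $f$ if $\ell=a-1$, and by $\delta f$ otherwise. Since $\delta f\,z=y(fz)\in B$ for $z\in Z$, these formulas define a map $\partial_f$ from the space of any choice to the space of any other choice.

These maps satisfy $\partial_f\partial_g+\partial_g\partial_f=0$. Indeed, in degrees $a-2$ and $a-1$ the left side sends $z\in Z$ to the class of $\delta(fg)z\in B$, and in other degrees we use that $\delta f$ and $\delta g$ anticommute. So $X$ is a module, and $\partial_f$ is a homomorphism from $qX$ to the module of any other choice.

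Enlarging $K$ embeds $X$ in a larger module, with quotient in degrees below $a$. Enlarging $L$ passes to a quotient of $X$, with kernel in degrees at least $a$. Hence:
\begin{quote}
($\star\star$) Enlarging $K$ or $L$ preserves being $1$-low. Shrinking $K$ or $L$ preserves being $(-1)$-high.
\end{quote}

\begin{lemma}\label{narrow}
If $G$ is centred for $\omega'$, then every $X(K,L)$ is narrow.
\end{lemma}

\begin{proof}
Applying $y$ in degrees below $a$ and the projection in other degrees exhibits $X(B,B)$ as a quotient of $G$. Applying the inclusion in degrees below $a$ and $y$ in other degrees exhibits $qX(Z,Z)$ as a submodule of $G$. In both cases $y$ acts as zero, and $\partial_f$ corresponds to $\delta f$ up to sign, by $yf=fy+\delta f$. So $X(B,B)$ is $1$-low and $X(Z,Z)$ is $(-1)$-high. Now use ($\star\star$).
\end{proof}

Call a graded subspace $S\subseteq G$ \emph{closed} if it is invariant under $y$ and $R$. Then $S$ and $G/S$ are differential modules. The choice $(K\cap S,L\cap S)$ in $S$ gives a submodule $X[S]\subseteq X$, and $X/X[S]$ is the module given by the images of $K$ and $L$ in $G/S$. Put
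$$\nu_\ell(S)=\dim(S\cap B)_{\ell+1}-\dim y(S_\ell),\qquad
\tau_\ell=\begin{cases}t(\ell)&\text{if }\ell<a,\\-t(\ell+1)&\text{if }\ell\ge a.\end{cases}$$
Both are nonnegative. Define
$$\eta(G,K,L)=\max_{S\text{ closed}}\Big(\theta'_0(X[S])-\sum_\ell\tau_\ell\,\nu_\ell(S)\Big).$$
For narrow $X$, \eqref{window} gives $W'(X)=\omega'(X)+\beta'_0(X)$. However, $W(G)$ will control only $\eta$, which may be smaller than $\beta'_0(X)$. The next lemma repairs this.

\begin{lemma}\label{repair}
If $X=X(K,L)$ is narrow, there is a module $X^*$ of the same dimension with $W'(X^*)\le\omega'(X)+\eta(G,K,L)$.
\end{lemma}

\begin{proof}
Use induction on $\dim G$. Let $N\subseteq X$ be given by Lemma \ref{split} for $\omega'$, with $s=0$ and $b=a$. Thus $N$ is $0$-low and $X/N$ is $0$-high.

\emph{Step 1: lifting $N$.} Note that $N_\ell\subseteq G_{\ell+1}$ for $\ell<a$, while $y(N_\ell)\subseteq G_{\ell+1}$ is well defined for $\ell\ge a$. Define an $R$-invariant graded subspace $T$ by
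$$T_\ell=\begin{cases}
\{v\in G_\ell: y(Rv)\subseteq N_\ell\}&\text{if }\ell<a,\\
R\,N_{a-1}&\text{if }\ell=a,\\
R\,y(N_{\ell-1})&\text{if }\ell>a,
\end{cases}$$
where products denote linear spans. For $\ell<a$ we have $y(T_\ell)\subseteq N_\ell\subseteq T_{\ell+1}$, using $y(fz)=\partial_fz$ for $z\in N_\ell$ when $\ell<a-1$. For $\ell\ge a$, the image of $T_\ell$ in $X_\ell$ lies in $N_\ell$. This follows from the definition of $\partial_f$ when $\ell=a$, and from
\begin{equation}\label{leib}
f\,yv=y(fv)-\delta f\,v
\end{equation}
when $\ell>a$. So $y(T_\ell)\subseteq y(N_\ell)\subseteq T_{\ell+1}$ for $\ell\ge a$, and $T$ is closed. Moreover, $X[T]$ contains $N$ in degrees below $a$ and is contained in $N$ in the other degrees. The extremal choice of $N$ forces $X[T]=N$.

Write $\nu_\ell=\nu_\ell(T)$. If $T=G$, all $\nu_\ell$ vanish, so $\beta'_0(X)=\theta'_0(X[T])\le\eta(G,K,L)$ and we take $X^*=X$. This covers $G=0$. Now suppose $T\ne G$.

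\emph{Step 2: a smaller choice in $T$.} For $\ell\le a$, pick $K^T_\ell$ so that
$$(K\cap T)_\ell/(yT)_\ell=K^T_\ell/(yT)_\ell\ \oplus\ (B\cap T)_\ell/(yT)_\ell.$$
Pick $L^T_\ell$ in the same way for $\ell>a$, and let $L^T_a=L_a\cap T_a$. Call the resulting module $X_T$. Compared with $N$, it has lost $\nu_\ell$ dimensions in degree $\ell$ for each $\ell<a$, and gained $\nu_\ell$ in degree $\ell+1$ for each $\ell\ge a$.

As $N\subseteq X$ is $(-1)$-high, so is $X_T$, by ($\star\star$). The images of the maps $\partial_f:qN\to X_T$ span a $1$-low submodule. This submodule contains all of $X_T$ in degrees at least $a$. In degree $a$ this is the definition of $T_a$, and for $\ell>a$ it follows from $T_\ell=R\,y(T_{\ell-1})$ and \eqref{leib}. So $X_T$ is $1$-low, and hence narrow.

We claim that
\begin{equation}\label{eta}
\eta(T,K^T,L^T)\le\eta(G,K,L).
\end{equation}
Let $S\subseteq T$ be closed. Let $c_\ell$ be the codimension of $S\cap K^T_{\ell+1}$ in $S\cap K_{\ell+1}$ if $\ell<a$, and of $S\cap L^T_{\ell+1}$ in $S\cap L_{\ell+1}$ if $\ell\ge a$. By \eqref{signs},
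\begin{align*}
\theta'_0(X_T[S])&=\theta'_0(X[S])-\sum_{\ell<a}t'(\ell)c_\ell+\sum_{\ell\ge a}t'(\ell+1)c_\ell\\
&\le\theta'_0(X[S])-\sum_\ell\tau_\ell c_\ell.
\end{align*}
Computing $\nu_\ell(S)$ in $T$ instead of $G$ lowers it by $\dim(S\cap B)_{\ell+1}-\dim(S\cap yT)_{\ell+1}$. This is at most $c_\ell$, because the chosen complement meets $B$ only in $yT$. This proves \eqref{eta}.

\emph{Step 3: a larger choice in $G/T$.} In degree $\ell$, the kernel of $y$ on $G/T$, modulo the image of $Z$, is mapped isomorphically by $y$ onto $(T\cap B)_{\ell+1}/y(T_\ell)$. So we may enlarge the image of $K_\ell$ for each $\ell<a$, and the image of $L_\ell$ for each $\ell\ge a$, by $\nu_\ell$ dimensions. Do so, keep the image of $K_a$, and call the resulting module $\overline X$. Compared with $X/N$, it has gained $\nu_\ell$ dimensions in degree $\ell-1$ for each $\ell<a$, and lost $\nu_\ell$ in degree $\ell$ for each $\ell\ge a$.

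As $X/N$ is $1$-low, so is $\overline X$, by ($\star\star$). Let $Y\subseteq\overline X$ be the common kernel of the maps $\partial_f$ to $X/N$. Then $q(\overline X/Y)$ embeds in a direct sum of copies of $X/N$, so $\overline X/Y$ is $(-1)$-high. An element of $Y_{\ell-1}$ with $\ell<a$ is represented by some $v\in G_\ell$ with $yv\in T$ and $\delta f\,v\in T$ for all $f\in R$. By \eqref{leib},
$$y(fv)\in(T\cap B)_{\ell+1}\subseteq X[T]_\ell=N_\ell\quad\text{for all }f\in R,$$
so $v\in T$. Thus $Y$ lies in degrees at least $a-1$ and is $(-1)$-high. Hence $\overline X$ is narrow.

\emph{Step 4: comparison.} Put
$$\Delta=\sum_{\ell<a}t'(\ell-1)\nu_\ell-\sum_{\ell\ge a}t'(\ell)\nu_\ell.$$
The changes of dimension listed above give
$$\dim X_T+\dim\overline X=\dim X,\qquad\omega'(X_T)+\omega'(\overline X)=\omega'(X)-\Delta.$$
We have $\beta'_0(X/N)=0$. The enlargement of $L$ in Step 3 factors out a submodule with $\nu_\ell$ dimensions in each degree $\ell\ge a$. Taking preimages of submodules shows that this raises $\beta'_0$ by at most $-\sum_{\ell\ge a}t'(\ell)\nu_\ell$. Intersecting submodules with the smaller module shows that the enlargement of $K$ raises $\beta'_0$ by at most $\sum_{\ell<a}t'(\ell-1)\nu_\ell$. So $\beta'_0(\overline X)\le\Delta$, and $W'(\overline X)\le\omega'(\overline X)+\Delta$ by \eqref{window}.

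Apply induction to $X_T$, and let $X^*=X_T^*\oplus\overline X$. By \eqref{eta},
\[W'(X^*)\le\omega'(X_T)+\eta(G,K,L)+\omega'(\overline X)+\Delta=\omega'(X)+\eta(G,K,L).\qedhere\]
\end{proof}

\subsection{Choosing half of the homology}

\begin{proof}[Proof of Lemma \ref{key}]
Take $G$ from Lemma \ref{reduce}. Let $\ell_1,\dots,\ell_r$ be the degrees of a homogeneous basis of $Z/B$, so that $\dim M=2\dim B+r$. Put $\gamma_i=\min(\omega(\ell_i),\omega(\ell_i+1))$, and order the basis so that $\gamma_1\le\dots\le\gamma_r$. We claim that for each $0\le m\le r$, there is a module $X^*$ of dimension $\dim B+m$ with
\begin{equation}\label{final}
W'(X^*)\le W(M)+\sum_{i\le m}\gamma_i-\sum_{i>m}\gamma_i.
\end{equation}
This suffices. If $r$ is even, take $m=r/2$. If $r$ is odd, take $m=(r\pm1)/2$ and $\gamma=\gamma_{(r+1)/2}$.

Make a choice with $L_a=Z_a$ in which $K_\ell/B_\ell$ (for $\ell\le a$) and $Z_\ell/L_\ell$ (for $\ell>a$) have dimension $|\{i\le m:\ell_i=\ell\}|$. Then $X=X(K,L)$ has dimension $\dim B+m$, and it is narrow by Lemma \ref{narrow}.

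For closed $S$, let $\kappa_\ell(S)$ be the dimension of $(S\cap K_\ell)/(S\cap B_\ell)$ if $\ell\le a$, and of $(S\cap Z_\ell)/(S\cap L_\ell)$ if $\ell>a$. Let $\rho_\ell(S)$ be the dimension of $(S\cap Z_\ell)/(S\cap K_\ell)$ if $\ell\le a$, and of $(S\cap L_\ell)/(S\cap B_\ell)$ if $\ell>a$. Then
$$0\le\kappa_\ell(S)\le\kappa_\ell(G),\qquad0\le\rho_\ell(S)\le\rho_\ell(G).$$
Write $\ell^*=\ell-1$ for $\ell\le a$ and $\ell^*=\ell+1$ for $\ell>a$. Counting dimensions,
\begin{align*}
\theta'_0(X[S])&=\sum_\ell t'(\ell)\dim y(S_\ell)+\sum_{\ell<a}t'(\ell)\nu_\ell(S)+\sum_\ell\big(t(\ell)+t(\ell^*)\big)\kappa_\ell(S),\\
\theta_0(S)&=\sum_\ell t'(\ell)\dim y(S_\ell)+\sum_\ell t(\ell+1)\nu_\ell(S)+\sum_\ell t(\ell)\big(\kappa_\ell(S)+\rho_\ell(S)\big),\\
\omega'(X)&=\omega(G)+\sum_\ell\omega(\ell^*)\kappa_\ell(G)-\sum_\ell\omega(\ell)\rho_\ell(G).
\end{align*}
Combining these,
\begin{align*}
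\omega'(X)+\theta'_0(X[S])-\sum_\ell\tau_\ell\nu_\ell(S)={}&\omega(G)+\theta_0(S)\\
&+\sum_\ell\big(\omega(\ell^*)\kappa_\ell(G)+t(\ell^*)\kappa_\ell(S)\big)\\
&-\sum_\ell\big(\omega(\ell)\rho_\ell(G)+t(\ell)\rho_\ell(S)\big).
\end{align*}
On the right, the $\ell$th term of the first sum is at most $\max(\omega(\ell^*),\omega(\ell^*+1))\,\kappa_\ell(G)$, and that of the second is at least $\min(\omega(\ell),\omega(\ell+1))\,\rho_\ell(G)$. By \eqref{signs}, this maximum equals this minimum: both are $\omega(\ell)$ if $\ell\le a$, and both are $\omega(\ell+1)$ if $\ell>a$. Closed subspaces are submodules of $G$, so maximizing over $S$ gives
$$\omega'(X)+\eta(G,K,L)\le\omega(G)+\beta_0(G)+\sum_{i\le m}\gamma_i-\sum_{i>m}\gamma_i.$$
By \eqref{window}, $\omega(G)+\beta_0(G)\le W(G)\le W(M)$. Lemma \ref{repair} now yields \eqref{final}.
\end{proof}

\section{Acknowledgements}

The passage from $\omega$ to $\omega'$ is modelled on the passage from $Q_k$ to $Q_{k+1}$ in \cite{Wil}, where the proof is credited to ChatGPT. The description of $w(C(d))$ by unpaired digits is from \cite{DHL}. Studying width through modules goes back to Watanabe's Dilworth number \cite{Wat}. The use of Borel-fixed objects over the exterior algebra follows Kalai's algebraic shifting \cite{Kal} and Woodroofe \cite{Woo}. Lemma \ref{repair} was suggested by the modifications of unstable bundles due to Langton \cite{Lan} and Simpson \cite{Sim}.

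\end{document}
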